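\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

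\begin{document}
\title{A Landau theorem for graded-division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Landau, only finitely many group algebras of finite groups have a center of given dimension. We show that this finiteness extends to graded-division algebras once a full matrix factor is removed. If $\cD$ is a finite-dimensional graded-division algebra over any field, graded by any group, and its center has dimension $k$, then over the algebraic closure $\cD$ becomes $M_n(\cB)$ with $\log\dim\cB=O(k(\log k)^3)$. Over an algebraically closed, real closed or finite field, $\cD$ itself is a matrix algebra over a member of a finite list depending only on the field and $k$. In particular, for each $k$, the degrees of the irreducible projective representations of a finite group with a given cocycle take only finitely many values up to a common factor, provided that there are $k$ such representations.
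\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a field and let $G$ be a group with identity element $e$. Our algebras are associative, unital and finite-dimensional. A $G$-graded algebra $\cD=\bigoplus_{g\in G}\cD_g$ is a \emph{graded-division algebra} if its nonzero homogeneous elements are units. Its \emph{support} $\{g\mid\cD_g\ne0\}$ is then a finite subgroup of $G$. For a subgroup $H$, we write $\cD_H=\bigoplus_{h\in H}\cD_h$. If the support is $G$ and $\cD_e=\FF$, then $\cD$ is a twisted group algebra $\FF^\tau G$: it has a basis $\{X_g\}$ with $X_gX_h=\tau(g,h)X_{gh}$ for a $2$-cocycle $\tau$.

Bahturin, Elduque and Kochetov \cite{BEK} reduced the classification of graded-division algebras to problems on central division algebras, twisted group algebras and Galois descent. The case of abelian support was developed further in \cite{EK}. It is pointed out in \cite{BEK} that a cohomological classification reveals little about the underlying algebras, not even which of them are simple. When $G$ is abelian, the answer over $\CC$ is easy: $\CC^\tau G\simeq M_n(\CC^k)$, where $k$ is the dimension of the center. We ask how much of this survives for an arbitrary support.

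For ordinary group algebras, $k$ is the number of conjugacy classes, and Landau \cite{Lan} proved that it bounds $|G|$. Pyber \cite{Pyb} showed that $k$ is at least a constant times $\log|G|/(\log\log|G|)^8$. The exponent $8$ was lowered to $7$ by Keller \cite{Kel}, who also obtained exponent $1$ for solvable groups, and then to $3+\varepsilon$ by Baumeister, Mar\'oti and Tong-Viet \cite{BMT}.

In the presence of a cocycle, $k$ counts only some of the conjugacy classes. Landau's argument with the class equation is lost, and $|G|$ is unbounded even for $k=1$. That case was studied by DeMeyer and Janusz \cite{DJ} and by Howlett and Isaacs \cite{HI}, who proved that $G$ is solvable (see \cite{NR} for an extension). For $k=2$, Higgs \cite{Hig} showed that the two simple components have the same dimension. For cocycles of order prime to $p$, lower bounds on $k$ in terms of $p$ or the $p$-part of $|G|$ arise in block theory, in connection with Brauer's Problem~21; see K\"ulshammer \cite{Kul} and the recent work of Fan \cite{Fan}.

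In this paper we prove the analogue of Landau's theorem for all $k$ and all cocycles. Write
\[
\CC^\tau G\simeq M_{da_1}(\CC)\times\cdots\times M_{da_k}(\CC),\qquad \gcd(a_1,\ldots,a_k)=1.
\]
We show that, for an absolute constant $c$,
\begin{equation}\label{eq:intro}
a_1^2+\cdots+a_k^2\le 2^{ck(\log k)^3}.
\end{equation}
For trivial $\tau$ the left-hand side is $|G|$, so \eqref{eq:intro} contains Landau's theorem together with the bound of \cite{BMT}. The corresponding statement for graded-division algebras over an arbitrary field is Theorem \ref{th:general}. These results describe the underlying algebra. The gradings themselves do not fall into finitely many types in the same way, because the matrix factor need not be a graded subalgebra (Example \ref{ex:extraspecial}).

Section \ref{se:red} states the main theorems and reduces the general case to $\CC^\tau G$. The proof of \eqref{eq:intro} is an induction along minimal normal subgroups (Section \ref{se:normal}). It requires an estimate for the nonsolvable part of $G$ (Section \ref{se:simple}) and, as the main step, an estimate for those abelian minimal normal subgroups whose subalgebras have more than one $G$-orbit of simple modules (Section \ref{se:abelian}). The classification of finite simple groups is used, except when the support is solvable. Section \ref{se:appl} contains the finiteness theorem over $\mathbb{R}$ and other fields, a version for characters, and a criterion for simplicity.

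Logarithms are to base $2$, and $x\ll y$ means $x\le Cy$ for an absolute constant $C$. The solvable radical of a finite group $G$ is denoted by $\Sol(G)$.

\section{Reduction to twisted group algebras}\label{se:red}

By a \emph{pair} $(G,\tau)$ we mean a finite group $G$ with a class $\tau\in H^2(G,\CC^\times)$. We use the same letter for a cocycle representing $\tau$ and for its restrictions to subgroups.

\begin{definition}
Let $\Irr(G,\tau)$ be the set of isomorphism classes of simple $\CC^\tau G$-modules, $k(G,\tau)$ their number, and $d(G,\tau)$ the greatest common divisor of their dimensions. The \emph{reduced order} of the pair is
\[
\delta(G,\tau)=|G|/d(G,\tau)^2.
\]
\end{definition}

Thus $\delta(G,\tau)$ is the integer on the left of \eqref{eq:intro}. It can be computed one prime at a time. If $P$ is a Sylow $p$-subgroup, then $d(P,\tau)$ divides $d(G,\tau)$ by restriction of modules, and $d(G,\tau)$ divides $|G:P|\,d(P,\tau)$ by induction. Hence the $p$-part of the reduced order is
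\begin{equation}\label{eq:local}
\delta(G,\tau)_p=\delta(P,\tau).
\end{equation}

\begin{theorem}\label{th:main}
There is an absolute constant $c\ge1$ such that, for every pair $(G,\tau)$ with $k(G,\tau)=k$,
\[
\log\delta(G,\tau)\le ck(\log k)^3.
\]
If $G$ is solvable, then $\log\delta(G,\tau)\le ck\log k$.
\end{theorem}

The proof will be completed in Section \ref{se:abelian}. Let us first deduce the general case.

\begin{theorem}\label{th:general}
Let $\cD$ be a graded-division algebra over a field $\FF$ with algebraic closure $\wb\FF$, and let $k=\dim_\FF Z(\cD)$. Then $\cD\otimes_\FF\wb\FF\simeq M_n(\cB)$ for some $n$ and some $\wb\FF$-algebra $\cB$ with
\[
\dim\cB\le 2^{ck(\log k)^3}.
\]
If the support of $\cD$ is solvable, one can take $\dim\cB\le k^{ck}$.
\end{theorem}

\begin{proof}
The field $\FF_0=Z(\cD)\cap\cD_e$ has some degree $u$ over $\FF$, and $k=uk_0$ where $k_0=\dim_{\FF_0}Z(\cD)$. Fix an $\FF$-embedding of $\FF_0$ in $\wb\FF$. By \cite[Theorem 2.3]{BEK}, extension of scalars from $\FF_0$ to $Z(\cD_e)$ turns $\cD$ into a matrix algebra over the tensor product of $\cD_e$ and a twisted group algebra of a subgroup $K$ of the support. Therefore
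\[
\cD\otimes_{\FF_0}\wb\FF\simeq M_m(\wb\FF^{\,\tau}K)
\]
for some $m$ and $\tau$.

We may take the values of $\tau$ to be roots of unity and identify these with complex roots of unity, as in the definition of Brauer characters. This gives a pair $(K,\tau)$ in which the order of $\tau$ is not divisible by the characteristic of $\FF$. Over either field, the dimension of the center is the number of $\tau$-regular classes (see Section \ref{se:normal}), so $k(K,\tau)=k_0$. Every simple $\wb\FF^{\,\tau}K$-module has dimension divisible by $d=d(K,\tau)$. In positive characteristic, this holds because the irreducible Brauer characters of the associated central extension of $K$ are integral combinations of ordinary characters with the same central character.

The embeddings of $\FF_0$ in $\wb\FF$ are conjugate over $\FF$, so all simple modules for $\cD\otimes_\FF\wb\FF$ have dimension divisible by $n=md$. The regular module is then a direct sum of $n$ isomorphic modules, whence $\cD\otimes_\FF\wb\FF\simeq M_n(\cB)$. Here $\dim\cB=u\,\delta(K,\tau)$. Since $\log u\le k-k_0$, Theorem \ref{th:main} gives the stated bounds.
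\end{proof}

\section{Normal subgroups of the support}\label{se:normal}

\subsection{Regular classes}

We refer to \cite{Kar} for the basic theory of projective representations. Let $\cC=\CC^\tau G$. For commuting $x,y\in G$, define $\beta(x,y)$ by $X_xX_y=\beta(x,y)X_yX_x$. This scalar is multiplicative in $x$, in $y$ and in $\tau$. The element $x$ is \emph{$\tau$-regular} if $\beta(x,y)=1$ for all $y\in C_G(x)$. The center of $\cC$ has a basis with one element supported on each $\tau$-regular conjugacy class.

For a set of primes $\pi$, let $k_\pi(G,\tau)$ be the number of $\tau$-regular classes of $\pi$-elements. Equivalently, it is the dimension of the space of central elements supported on $\pi$-elements. If $x$ is a $\pi$-element, then so is the root of unity $\beta(x,y)$. Hence $k_\pi(G,\tau)$ depends only on the $\pi$-part $\tau_\pi$ of $\tau$. Clearly $k_\pi(G,\tau)\ge1$ and
\begin{equation}\label{eq:budget}
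\sum_p\bigl(k_p(G,\tau)-1\bigr)\le k(G,\tau)-1.
\end{equation}
We will also use the projective form of Brauer's count of simple modules: $k_{p'}(G,\tau)$ is the number of simple modules for the twisted group algebra defined by $\tau_{p'}$ over $\wb\FF_p$.

The following is Clifford theory, with the bookkeeping that we need.

\begin{lemma}\label{lm:clifford}
Let $N$ be a normal subgroup of $G$, let $\varphi_1,\ldots,\varphi_r$ represent the $G$-orbits on $\Irr(N,\tau)$, and let $G_i$ be the stabilizer of $\varphi_i$. There are pairs $(G_i/N,\tau_i)$ such that
\begin{equation}\label{eq:clifford}
\CC^\tau G\simeq\prod_{i=1}^r M_{n_i}\bigl(\CC^{\tau_i}(G_i/N)\bigr),\qquad n_i=|G:G_i|\dim\varphi_i,
\end{equation}
and the following hold.
\begin{enumerate}
\item[(i)] $k(G,\tau)=\sum_ik(G_i/N,\tau_i)$. If $N$ is a $\pi$-group, the same holds for $k_\pi$.
\item[(ii)] $\delta(G,\tau)$ divides $|N|\prod_i\delta(G_i/N,\tau_i)$. If $r=1$, it equals $\delta(G_1/N,\tau_1)$.
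\item[(iii)] If $\dim\varphi_i=1$, then the inflation of $\tau_i$ to $G_i$ is $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the primitive central idempotent of $\cC_N$ belonging to $\varphi_i$, and let $f$ be the sum of its $G$-conjugates. Then $f\cC\simeq M_{|G:G_i|}(\varepsilon\cC\varepsilon)$. The algebra $\varepsilon\cC\varepsilon=\varepsilon\cC_{G_i}$ is graded by $G_i/N$, has a unit in each component, and has the matrix algebra $\varepsilon\cC_N$ as identity component. By the Skolem--Noether theorem it equals $\varepsilon\cC_N\otimes\cE$, where the centralizer $\cE$ of $\varepsilon\cC_N$ is a twisted group algebra of $G_i/N$. This defines $\tau_i$ and proves \eqref{eq:clifford}. If $\dim\varphi_i=1$, the elements $\varepsilon X_g$, $g\in G_i$, lie in $\cE$, which gives (iii).

The isomorphism $Z(f\cC)\to Z(\cE)$ is $z\mapsto\varepsilon z$, with inverse $w\mapsto\sum_{g\in G/G_i}X_gwX_g^{-1}$. If $N$ is a $\pi$-group, the $\pi$-elements of $G$ form a union of cosets of $N$ that is closed under conjugation. So these two maps, as well as multiplication by $f$, preserve the property of being supported on $\pi$-elements. This proves (i).

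Put $d_i=d(G_i/N,\tau_i)$. Then $d(G,\tau)=\gcd_i(n_id_i)$ and
\[
\frac{|G|}{(n_id_i)^2}=\frac{|N|\,\delta(G_i/N,\tau_i)}{|G:G_i|(\dim\varphi_i)^2}.
\]
For each prime $p$, one of these numbers has the same $p$-part as $\delta(G,\tau)$. If $r=1$, then $|G:G_1|(\dim\varphi_1)^2=|N|$. This proves (ii).
\end{proof}

\begin{lemma}\label{lm:coprime}
If $N$ is a normal $\pi'$-subgroup of $G$, then there is a pair $(G/N,\wb\tau)$ with $k_\pi(G/N,\wb\tau)\le k_\pi(G,\tau)$.
\end{lemma}

\begin{proof}
Inflation is an isomorphism on the $\pi$-parts of cohomology, so $\tau_\pi$ is inflated from some $\wb\tau$. A $\wb\tau$-regular $\pi$-element of $G/N$ lifts to a $\pi$-element of $G$, and any such lift is $\tau_\pi$-regular.
\end{proof}

\begin{lemma}\label{lm:index}
Let $H$ be a subgroup of $G$ and let $p$ be a prime.
\begin{enumerate}
\item[(i)] $k_{p'}(H,\tau)\le|G:H|\,k_{p'}(G,\tau)$ and $k(H,\tau)\le|G:H|\,k(G,\tau)$.
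\item[(ii)] If $H$ is normal and $G/H$ is cyclic of order prime to $p$, then
\[
|G:H|\le k_{p'}(G,\tau)\,k_{p'}(H,\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We count simple modules over $\wb\FF_p$. A simple module $U$ for $H$ embeds in the restriction of a simple quotient $W$ of the induced module, and $\dim W\le|G:H|\dim U$. So each $W$ accounts for at most $|G:H|$ modules $U$. This gives the first inequality in (i), and the second is the case $p\nmid|G|$.

For (ii), let $s\le k_{p'}(H,\tau)$ be the length of the $G$-orbit of $U$. Then $U$ has $|G:H|/s$ extensions to its stabilizer, and they induce pairwise nonisomorphic simple modules for $G$.
\end{proof}

\subsection{Affine actions}\label{ss:affine}

Let $M$ be an abelian minimal normal subgroup of $G$, say of exponent $p$, and let $\Omega=\Irr(M,\tau)$. The radical of $\beta$ on $M$ is normal in $G$. If it is trivial, then $|\Omega|=1$. Otherwise $\cC_M$ is commutative, and twisting by characters makes $\Omega$ an affine space over the irreducible $\FF_pG$-module $V=\Hom(M,\CC^\times)$. In this case $|\Omega|=|M|$, and $G/M$ acts on $\Omega$ by affine transformations.

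\begin{lemma}\label{lm:affine}
Let $H$ be a group of affine transformations of a finite affine space $\Omega$ over $\FF_p$, acting irreducibly on the underlying vector space $V$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $H$ contains all translations.
\item[(b)] $H$ has a fixed point.
\item[(c)] $H$ has a minimal normal subgroup $Y=S_1\times\cdots\times S_t$ with trivial centralizer, where the $S_i$ are nonabelian simple, and $\Omega=\Omega_1\times\cdots\times\Omega_t$ with the factors permuted transitively by $H$. The group $S_i$ has no fixed point on $\Omega_i$ and acts trivially on the other factors. The stabilizer of the first factor induces on it a group $X$ with $S_1\le X\le\Aut(S_1)$, which acts faithfully and irreducibly on the underlying vector space $V_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(*)$] Let commuting finite groups $A$ and $B$ act on an affine space over $U$. If $U$ is a semisimple $B$-module with $U^B=0$, then $A$ has a fixed point.
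\end{itemize}
Indeed, the obstruction is a $B$-invariant element of $H^1(A,U)$, and this $B$-module is a section of a direct sum of copies of $U$.

Assume that (a) and (b) fail. The translations in $H$ form a proper submodule of $V$, so $H$ acts faithfully on $V$ and has no nontrivial normal $p$-subgroup. Let $Y$ be a minimal normal subgroup. Since $V^Y=0$, a fixed point of $Y$ would be unique, hence fixed by $H$. So $Y$ has no fixed point. In particular, $Y$ is not a $p'$-group, and so it is a product $S_1\times\cdots\times S_t$ of nonabelian simple groups. By $(*)$, its centralizer is trivial.

The decomposition of $V$ into homogeneous $Y$-components $U$ gives $\Omega=\prod_U\Omega_U$. The factors are permuted transitively by $H$, so $Y$ has no fixed point on any of them. If two different groups $S_i$ and $S_j$ acted nontrivially on $U$, then by $(*)$ $S_i$ would have a fixed point on $\Omega_U$. This point would be unique and hence fixed by $Y$. Thus exactly one $S_i$ acts nontrivially on each $U$. Collecting the components accordingly, we obtain $V=\bigoplus V_i$ and $\Omega=\prod\Omega_i$. For $j\ne i$, the perfect group $S_j$ acts on $\Omega_i$ by translations, hence trivially.

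Finally, $V_1$ is irreducible for $N_H(S_1)$. By $(*)$, the normal subgroup $C_H(S_1)$ acts trivially on $V_1$. It then acts on $\Omega_1$ by translations commuting with $S_1$, and these are trivial since $V_1^{S_1}=0$. The assertions about $X$ follow.
\end{proof}

We will use the following count repeatedly. Suppose a group acts on a disjoint union of finite sets $\Omega_1,\ldots,\Omega_t$, permuting them transitively, and the stabilizer of $\Omega_1$ has $r_1$ orbits on it. The multiset of orbits containing the coordinates of a point of $\prod\Omega_i$ is an invariant of that point. So the number $r$ of orbits on $\prod\Omega_i$ satisfies
\begin{equation}\label{eq:orbits}
r-1\ge t(r_1-1).
\end{equation}

\section{Nonabelian composition factors}\label{se:simple}

We use the known orders, Schur multipliers and outer automorphism groups of the finite simple groups \cite[Section 5.1]{KL}. In particular, for a nonabelian simple group $S$, the group $\Out(S)$ is solvable and $|\Aut S|\le|S|^2$. We also need the following results.

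\begin{enumerate}
\item[(S1)] \cite{Gur} If $S$ has a proper subgroup of prime power index $p^a$, then $S\simeq A_n$ with $n=p^a$, or $S\simeq\PSL_n(q)$ with $(q^n-1)/(q-1)=p^a$, or $(S,p^a)$ is one of $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$, $(\PSU_4(2),27)$.
\item[(S2)] \cite{LS} For all but finitely many $S$ of Lie type, every nontrivial irreducible representation in non-defining characteristic has degree at least $2\log|\Aut S|$.
\item[(S3)] \cite{Cam} If $S$ is not alternating and has a proper subgroup of index at most $m$, then $\log|S|\ll(\log m)^2$.
\item[(S4)] \cite{Jam,Wag} For large $n$, the only nontrivial irreducible module of dimension at most $n^2/5$ for $A_n$ or its double cover over $\wb\FF_p$ is the fully deleted permutation module.
\end{enumerate}
The module in (S4) is defined over $\FF_p$. It is the space $D_n$ of vectors in $\FF_p^n$ with coordinate sum $0$, taken modulo the constant vectors that it contains.

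Call a prime divisor $p$ of $|S|$ \emph{good} for $S$ if it does not divide the order of the Schur multiplier and $S$ has no proper subgroup of $p$-power index. The use of such primes goes back to Howlett and Isaacs \cite{HI}.

Every $S$ has a good prime, by (S1). For $\PSL_2(7)$, $\PSL_2(11)$, $\PSU_4(2)$, and the alternating and sporadic groups, $3$ or $5$ is good. For the remaining groups of Lie type, the characteristic is good unless it divides the order of the multiplier. In that case the multiplier is a $\{2,3\}$-group, $S$ does not appear in (S1), and any prime divisor of $|S|$ greater than $3$ is good. Note also that all but at most three of the primes up to $n$ are good for $A_n$.

Let $T$ be a direct product of nonabelian simple groups. We say that $T$ \emph{occurs} in $G$ if it is isomorphic to a normal subgroup of $G/\Sol(G)$. Equivalently, $T\simeq N/R$ for normal subgroups $R\le N$ of $G$ with $R$ solvable.

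\begin{lemma}\label{lm:step}
Let $\pi$ be a set of primes and $(G,\tau)$ a pair with $R=\Sol(G)\ne1$. Let $T=N/R$ be a normal subgroup of $G/R$ that is a direct product of nonabelian simple groups. Then one of the following holds.
\begin{enumerate}
\item[(A)] There is a pair $(G^*,\tau^*)$ such that $|G^*|<|G|$, $k_\pi(G^*,\tau^*)\le k_\pi(G,\tau)$, and $T$ occurs in $G^*$.
\item[(B)] There is a minimal normal $p$-subgroup $M$, with $p\in\pi$, such that the group induced by $G$ on $\Irr(M,\tau)$ is as in Lemma \ref{lm:affine}(c), $R$ acts trivially, and $N$ induces $S_1\times\cdots\times S_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a minimal normal subgroup $M\le R$ of $G$, of exponent $p$. If $p\notin\pi$, then (A) holds by Lemma \ref{lm:coprime}. Let $p\in\pi$. If $N=RN_\varphi$ for some $\varphi\in\Omega=\Irr(M,\tau)$, then $T$ occurs in $G_\varphi/M$, and (A) holds by Lemma \ref{lm:clifford}(i). So assume that $N$ has no fixed point on $\Omega$ and $R$ is not transitive.

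Apply Lemma \ref{lm:affine} to the image of $G$. Case (b) is excluded. In case (a), the translations form the unique minimal normal subgroup. They therefore lie in the image of $N$, hence in the image of $R$, which is also excluded. In case (c), the image of $R$ is trivial. The image of $N$ is then a nontrivial normal subgroup that is a product of simple groups, so it equals $Y$.
\end{proof}

\begin{lemma}\label{lm:number}
If a product $T$ of $m$ simple groups occurs in $G$ and $p$ is good for each of them, then $k_p(G,\tau)\ge m+1$.
\end{lemma}

\begin{proof}
We use induction on $|G|$ and may assume $\tau=\tau_p$. Suppose first that $\Sol(G)=1$, so $T$ is normal in $G$. The multiplier of $T$ has order prime to $p$, so we can scale the elements $X_x$, $x\in T$, to make $x\mapsto X_x$ a homomorphism. This scaling is unique because $T$ is perfect. Hence $X_gX_xX_g^{-1}=X_{gxg^{-1}}$ for all $g\in G$, and every element of $T$ is $\tau$-regular. There are $p$-elements of $T$ with exactly $j$ nontrivial coordinates for $j=0,\ldots,m$, and they lie in different classes.

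Now let $\Sol(G)\ne1$ and apply Lemma \ref{lm:step} with $\pi=\{p\}$. In case (A) we are done by induction. In case (B), the orbits of $S_1$ on $\Omega_1$ cannot all have the same length, since this length would be a power of $p$ greater than $1$. So $X$ is intransitive, and $G$ has at least $t+1$ orbits on $\Omega$ by \eqref{eq:orbits}. The product of the $m-t$ factors of $T$ that act trivially occurs in every $G_\varphi/M$. By Lemma \ref{lm:clifford}(i) and induction, $k_p(G,\tau)\ge(t+1)(m-t+1)\ge m+1$.
\end{proof}

\begin{lemma}\label{lm:lie}
Let $S$ be a simple group of Lie type in characteristic $\ell$. If $S^m$ occurs in $G$ for some $m\ge1$ and $k_{\ell'}(G,\tau)\le k$, then $\log|S|\ll(\log2k)^2$.
\end{lemma}

\begin{proof}
We may ignore finitely many $S$. Applying Lemma \ref{lm:step} repeatedly with $\pi=\ell'$, we may assume that either (B) holds or $\Sol(G)=1$.

In case (B), $X$ has at most $k$ orbits on $\Omega_1$ by Lemma \ref{lm:clifford}(i) and \eqref{eq:orbits}, so $|V_1|\le k|\Aut S|$. Since $p\ne\ell$, (S2) gives $|V_1|\ge|\Aut S|^2$. Hence $|S|\le k$.

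Suppose $\Sol(G)=1$, and let $S_1\times\cdots\times S_t$ be a minimal normal subgroup with $S_i\simeq S$. We work over $\wb\FF_\ell$. As $S_i$ is perfect, $\beta$ is trivial on $S_i\times C_G(S_i)$. So the simple modules for $S_1\times\cdots\times S_t$ are the tensor products of simple modules for the factors, and $N_G(S_1)$ permutes those for $S_1$ through $\Out(S)$. Clifford's theorem and \eqref{eq:orbits} give
\[
k_{\ell'}(S_1,\tau)\le k\,|\Out S|.
\]

Write $S=\wt S/Z$, where $\wt S$ is the finite group of simply connected type, of absolute rank $l$ and with parameter $q$. We may assume that $\wt S$ is the Schur cover. Then $k_{\ell'}(S_1,\tau)$ is the number of simple $\wb\FF_\ell\wt S$-modules with a prescribed character of $Z$. By Steinberg's theorem \cite[Section 5.4]{KL}, there are $q^l$ simple modules altogether. We claim that each character of $Z$ belongs to at least $q^l/(4|Z|)$ of them.

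If $Z\ne1$, then $q$ is an integer, $|Z|\le\min(q+1,l+1)$, and the highest weights of the simple modules are the $\sum a_i\omega_i$ with $0\le a_i<q$. Each nontrivial character of $Z$ is the restriction of a minuscule fundamental weight. Choose one such weight for each character, and let $J$ be the set of their indices, so $|J|\le q$. The number of highest weights with $a_j\le q-2$ for all $j\in J$ is $q^l(1-1/q)^{|J|}\ge q^l/4$. Adding $0$ or a suitable $\omega_j$, $j\in J$, to each of them yields a highest weight with the prescribed restriction to $Z$. This map is at most $|Z|$-to-one, which proves the claim.

Thus $q^l\le4(l+1)k|\Out S|$. Since $|\Out S|\ll l\log q$, we get $\log q^l\ll\log2k$, and so $\log|S|\ll l^2\log q\ll(\log2k)^2$.
\end{proof}

These lemmas give the auxiliary estimates that we need. For $k=1$, the first one is the Howlett--Isaacs theorem.

\begin{proposition}\label{pr:nonsolvable}
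Let $k=k(G,\tau)$ and $L=\log2k$. Then
\begin{enumerate}
\item[(i)] $\log|G:\Sol(G)|\ll(k-1)L^2$;
\item[(ii)] $\log|S|\ll L^2$ for every nonabelian composition factor $S$ of $G$ that is not alternating.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_1\times\cdots\times T_m$ be the socle of $G/\Sol(G)$, with $T_i$ simple, and let $g_i\ge1$ be the number of good primes for $T_i$. Lemma \ref{lm:number} and \eqref{eq:budget} give $m\le\sum g_i\le k-1$. If $T_i$ is not alternating, then $\log|T_i|\ll L^2$ by Lemma \ref{lm:lie}. If $T_i=A_n$, then $n/\log n\ll g_i<k$, so $\log|T_i|\ll g_iL^2$. Now (i) follows from $|G:\Sol(G)|\le m!\prod|\Aut T_i|$.

Any other nonabelian composition factor is a section of $\Sym(m)$. It inherits from the chain of point stabilizers a proper subgroup of index at most $m$, so (S3) completes the proof of (ii).
\end{proof}

\section{Abelian minimal normal subgroups}\label{se:abelian}

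By Lemma \ref{lm:clifford}, a normal subgroup with a single orbit of simple modules changes neither $k$ nor $\delta$, however large it is. We will show that an abelian minimal normal subgroup with more than one orbit is small. The alternating groups require a separate count.

\begin{lemma}\label{lm:alt}
Let $n>10$, and let $A_n$ act on an affine space $\Omega$ over the module $D_n$. Then its orbits have at least $n/5$ different lengths.
\end{lemma}

\begin{proof}
For $\eta\in\{0,1\}$, let $P_\eta$ be the set of vectors in $\FF_p^n$ with coordinate sum $\eta$. We claim that, for some $\eta$, there is an equivariant map $P_\eta\to\Omega$ that identifies two vectors only if their difference is constant. If there is a fixed point, we take $\eta=0$.

By Shapiro's lemma, $H^1(A_n,\FF_p^n)=\Hom(A_{n-1},\FF_p)=0$. If $p\nmid n$, then $D_n$ is a direct summand of $\FF_p^n$, so a fixed point exists. Suppose there is none. Then $p\mid n$ and $D_n$ restricts to $D_{n-1}$, so $A_{n-1}$ has a fixed point by the same argument. Its orbit $\lambda_1,\ldots,\lambda_n$ is permuted naturally, and $x\mapsto\sum x_i\lambda_i$ is an equivariant affine map $P_1\to\Omega$. Its linear part maps $P_0$ onto $D_n$, with the constants as kernel. This proves the claim.

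For $0\le j<n/5$, take a vector with $j+\eta$ entries $1$, $j$ further entries $-1$, and the rest $0$. More than half of its entries are $0$, so its orbit maps injectively to $\Omega$. The length of this orbit is $\binom{n}{2j+\eta}$, multiplied by $\binom{2j+\eta}{j}$ if $p$ is odd, and it increases strictly with $j$.
\end{proof}

\begin{proposition}\label{pr:chief}
Let $k=k(G,\tau)$ and $L=\log2k$. Let $M$ be an abelian minimal normal subgroup of $G$, and suppose that $G$ has $r\ge2$ orbits on $\Omega=\Irr(M,\tau)$. Then
\[
\log|M|\ll(r-1)L^3.
\]
If $G$ is solvable, then $\log|M|\ll(r-1)L$.
\end{proposition}

\begin{proof}
Let $H=G/M$, and let $p$ and $V$ be as in Subsection \ref{ss:affine}. Since $r\ge2$, the image of $H$ falls under case (b) or (c) of Lemma \ref{lm:affine}. In case (b), we take a fixed point as origin and write $\Omega=V=V_1\oplus\cdots\oplus V_t$, where $V$ is induced from a primitive module $V_1$, and we put $\Omega_i=V_i$. In both cases, let $H_1$ be the stabilizer of the first factor, $X$ the group that it induces on $\Omega_1$, $r_1$ the number of orbits of $X$, and $w=\log|\Omega_1|$.

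We have $\log|M|=tw$ and $r_1\le r\le k$. By \eqref{eq:orbits}, it suffices to prove that $r_1\ge2$ and $w\ll r_1L^3$, and that $w\ll L$ if $G$ is solvable.

\medskip
\noindent\emph{Case 1: there is no fixed point.} Here $G$ is not solvable, and $S\le X\le\Aut(S)$ for $S=S_1$.

Suppose $r_1=1$. Then $S$ has $p^b$ orbits on $\Omega_1$, all of the same length $p^a>1$, and $p^b$ divides $|X:S|$. We have $b\ge1$, as otherwise $S_1\times\cdots\times S_t$ would be transitive on $\Omega$. So $S$ appears in (S1), $p$ divides $|\Out S|$, and $X$ embeds in $\GL_{a+b}(p)$. If $S=\PSL_n(\ell^f)$ as in (S1) and $\ell^{nf}-1$ has a primitive prime divisor, then this divisor is $p$. In that case $p>nf$, which is impossible as $|\Out S|$ divides $2nf$. By Zsigmondy's theorem, three possibilities remain, each with $b=1$:
\begin{itemize}
\item $X=\Sym(2^a)$ with $a\ge3$, which has larger order than $\GL_{a+1}(2)$;
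\item $X=\mathrm{PGL}_2(2^a-1)$ with $a\ge3$, which has an element of order $2^a$, while $\GL_{a+1}(2)$ has none;
\item $S=\PSL_2(8)$ and $p^a=9$, but $7$ does not divide $|\GL_3(3)|$.
\end{itemize}
Hence $r_1\ge2$.

We have $w\le\log r_1+\log|\Aut S|$. By Proposition \ref{pr:nonsolvable}(ii), this gives $w\ll L^2$ unless $S=A_n$ with $n$ large. In that case $w\le L+n\log n$. If $\dim V_1>n^2/5$, then $n<\sqrt{5w}$, and it follows that $w\ll L$. Otherwise, by (S4), $V_1$ restricts to a multiple of $D_n$. As $D_n$ is absolutely irreducible and extends to $\Sym(n)$, the restriction is $D_n$ itself. The length of the $S$-orbit of a point is constant on $X$-orbits, so Lemma \ref{lm:alt} gives $n\le5r_1$. Thus $w\ll r_1L$.

\medskip
In the remaining cases, $X$ is a primitive linear group on $V_1$. The origin is an orbit, so $r_1\ge2$, and $t<k$ by \eqref{eq:orbits}. Every normal subgroup of $X$ acts homogeneously. Hence a maximal abelian normal subgroup $Z$ spans a field $\KK$, say of order $p^f$, and $X_0=C_X(Z)$ has index at most $f$ in $X$. Let $h=\dim_\KK V_1$. Note that $f,h\le w$.

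\medskip
\noindent\emph{Case 2: there is a fixed point and $h=1$.} Now $X_0=Z$ is cyclic of order prime to $p$. The number of orbits alone does not bound $w$ here, so we compare the cocycles attached to two different orbits.

Let $\sigma$ be the class on $H$ that Lemma \ref{lm:clifford} attaches to the origin, and let $\sigma_v$ be the class on $H_v$ attached to a nonzero $v\in V_1$. By Lemma \ref{lm:clifford}(iii), they have the same inflation to the stabilizer $G_v$. The kernel of this inflation is a quotient of $\Hom(M,\CC^\times)^{H_v}$, so it is a $p$-group. Therefore $\sigma$ and $\sigma_v$ have the same $p'$-part on $H_v$, and Lemma \ref{lm:clifford}(i) gives
\[
k_{p'}(H,\sigma)\le k,\qquad k_{p'}(H_v,\sigma)=k_{p'}(H_v,\sigma_v)\le k.
\]
Let $K$ be the kernel of $H_1\to X$, and let $N$ be the preimage of $Z$. Then $|H:N|\le tf$. Also $K\le H_v\le H_1$, and $|H_v:K|\le f$ because no nonidentity element of $Z$ fixes $v$. Lemma \ref{lm:index} now yields
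\[
|Z|\le k_{p'}(N,\sigma)\,k_{p'}(K,\sigma)\le(tfk)(fk).
\]
So $|V_1|\le r_1f|Z|\le w^3k^4$, whence $w\ll L$.

\medskip
\noindent\emph{Case 3: there is a fixed point and $h\ge2$.} Since $|V_1|\le r_1|X|$ and $|Z|\le|V_1|^{1/2}$,
\begin{equation}\label{eq:half}
w/2\le\log(r_1f)+\log|X_0:Z|.
\end{equation}
We bound the last term by the classical analysis of primitive linear groups (cf.\ \cite{Sup}). Let $A/Z$ be maximal among the abelian subgroups of $X_0/Z$ that are normal in $X/Z$, and let $B=C_X(A)$. The center of $A$ is $Z$, by the choice of $Z$. So representatives of the cosets of $Z$ in $A$ are eigenvectors, with distinct characters, for the conjugation action of $A$ on $\End_\KK(V_1)$. Hence $|A:Z|\le h^2$. The automorphisms of $A$ that are trivial on $Z$ and on $A/Z$ form the group $\Hom(A/Z,Z)$, of order at most $|A:Z|$. It follows that
\[
|X_0:B|\le|A:Z|\cdot|\Aut(A/Z)|\le h^{2+4\log h}.
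\]

Since $A\cap B=Z$, the maximality of $A$ implies $\Sol(B/Z)=1$. Let $T_1\times\cdots\times T_s$ be the socle of $B/Z$, with $T_i$ simple. Its preimage is a central product of $Z$ and quasisimple groups $K_i$ covering the $T_i$. This preimage acts homogeneously, so an irreducible constituent over $\wb\KK$ is faithful. Such a constituent is a tensor product of nontrivial irreducible $K_i$-modules, of dimensions $h_i\ge2$. Thus $\prod h_i\le h$ and $s\le\log h$. From $|B:Z|\le s!\prod|\Aut T_i|$ and \eqref{eq:half}, we obtain
\begin{equation}\label{eq:w}
w\ll L+(\log w)^2+\sum_{i=1}^s\log|T_i|.
\end{equation}
If $G$ is solvable, then $s=0$ and $w\ll L$.

In general, the $T_i$ are composition factors of $H_1$. With $\sigma$ the class attached to the origin, $k(H_1,\sigma)\le tk\le k^2$ by Lemma \ref{lm:index}(i). So each $T_i$ that is not alternating contributes $O(L^2)$ to \eqref{eq:w}, by Proposition \ref{pr:nonsolvable}(ii). Each alternating $T_i$ whose degree is bounded, or is at most $3\sqrt h$, contributes $O(\sqrt w\log w)$.

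Suppose $T_i=A_n$ with $n$ large and $n>3\sqrt h$. By (S4), $K_i=A_n$ and $h_i\ge n-2>\sqrt h$. There is at most one such $i$, so $K_i$ is normal in $X$, and $V_1$ restricts to a multiple of $D_n$. Lemma \ref{lm:alt}, applied to one summand, gives $n\le5r_1$. Altogether,
\[
w\ll L^2\log w+\sqrt w\,(\log w)^2+r_1L,
\]
and therefore $w\ll r_1L^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $k$ and put $\gamma=C(\log2k)^3$, where $C$ is at least as large as the implied constants in Propositions \ref{pr:nonsolvable}(i) and \ref{pr:chief}. We show by induction on $|G|$ that
\[
\log\delta(G,\tau)\le\gamma\,\bigl(k(G,\tau)-1\bigr)
\]
for all pairs with $k(G,\tau)\le k$. If $\Sol(G)=1$, this follows from $\delta(G,\tau)\le|G|$ and Proposition \ref{pr:nonsolvable}(i).

Otherwise, apply Lemma \ref{lm:clifford} to an abelian minimal normal subgroup $M$, and put $k_i=k(G_i/M,\tau_i)$. If $r=1$, the smaller pair has the same values of $k$ and $\delta$. If $r\ge2$, then Proposition \ref{pr:chief} and induction give
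\[
\log\delta(G,\tau)\le\gamma(r-1)+\sum_{i=1}^r\gamma(k_i-1)=\gamma\,\bigl(k(G,\tau)-1\bigr).
\]
For solvable groups the same induction works with $\gamma=C\log2k$. It remains to note that $\log2k\le2\log k$ for $k\ge2$, and that $\delta=1$ for $k=1$.
\end{proof}

\section{Applications and examples}\label{se:appl}

\subsection{Finite lists}

\begin{theorem}\label{th:finite}
Let $\FF$ be algebraically closed, real closed or finite. For each $k$ there are finitely many $\FF$-algebras $\cB_1,\ldots,\cB_s$ such that every graded-division $\FF$-algebra with center of dimension $k$ is isomorphic, as an algebra, to some $M_n(\cB_i)$.
\end{theorem}

\begin{proof}
Here ``bounded'' means bounded in terms of $k$. Let $\cD$ be such an algebra, take $n$ as in Theorem \ref{th:general}, and write the semisimple quotient of $\cD$ as $\prod M_{n_i}(\Delta_i)$. The division algebras $\Delta_i$ have degree at most $2$ over their centers, so $n'=n/\gcd(n,2)$ divides every $n_i$. Hence $\cD\simeq M_{n'}(\cB)$ with $\dim\cB$ bounded. This suffices if $\FF$ is finite. It also suffices in characteristic $0$, where $\cB$ is semisimple.

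Let $\FF$ be algebraically closed of characteristic $p$, so $\cD=\FF^\tau G$. The class $\tau$ is trivial on a Sylow $p$-subgroup, so $|G|_p$ is bounded by \eqref{eq:local} and Theorem \ref{th:main}. The index $|G:\Sol(G)|$ is bounded as well, and both bounds pass to sections of $G$. The decomposition \eqref{eq:clifford} holds over $\FF$ for normal $p'$-subgroups, with the same proof. Applying it repeatedly, we see that $\cD$ is Morita equivalent to a product of at most $k$ twisted group algebras of sections $H$ with $O_{p'}(H)=1$. The Fitting subgroup of $\Sol(H)$ is then a $p$-group, and it contains its centralizer in $\Sol(H)$. So $|H|$ is bounded. Thus $\cB$ lies in one of finitely many Morita classes, each of which contains finitely many algebras of bounded dimension.
\end{proof}

Clifford theory turns Theorem \ref{th:main} into a statement about ordinary characters.

\begin{corollary}
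Let $N$ be a normal subgroup of a finite group $\Gamma$, let $\theta\in\Irr(N)$, and let $\chi_1,\ldots,\chi_k$ be the irreducible characters of $\Gamma$ lying over $\theta$. Write $\chi_i(1)=da_i$ with $\gcd(a_1,\ldots,a_k)=1$. Then $\delta=\sum a_i^2$ is at most $2^{ck(\log k)^3}$. If $\theta$ is invariant, then $|\Gamma:N|/\delta$ is the square of an integer, and $\theta$ is fully ramified in $P$ for every Sylow $p$-subgroup $P/N$ of $\Gamma/N$ with $p\nmid\delta$.
\end{corollary}

\begin{proof}
The $\chi_i(1)$ are proportional to the dimensions of the simple modules for a pair $(\Gamma_\theta/N,\tau)$, whose reduced order is therefore $\delta$. Apply Theorem \ref{th:main} and \eqref{eq:local}.
\end{proof}

\subsection{Simplicity}

A complex twisted group algebra is simple precisely when $\delta=1$, so \eqref{eq:local} recovers the criterion of DeMeyer and Janusz \cite{DJ}. That criterion holds in the generality of the question in \cite{BEK}.

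\begin{proposition}
A graded-division algebra $\cD$ over any field is simple as an algebra if and only if $\cD_P$ is simple for every Sylow subgroup $P$ of its support $G$.
\end{proposition}

\begin{proof}
If an algebra acts on $U$ through a simple quotient, this quotient has dimension $(\dim U)^2/\dim\End(U)$. Suppose that all $\cD_P$ are simple, and let $U$ be a simple $\cD$-module. As $\End_{\cD_P}(U)$ is a vector space over $\End_\cD(U)$, the image of $\cD$ has dimension divisible by each $\dim\cD_P=|P|\dim\cD_e$. So $U$ is faithful and $\cD$ is simple.

Conversely, let $\cD$ be simple and let $W$ be a simple $\cD_P$-module. The image of $\cD_P$ has dimension $b\dim\cD_e$ for an integer $b\le|P|$. The algebra $\End_\cD(\cD\otimes_{\cD_P}W)$ is a vector space over $\End_{\cD_P}(W)$, and by the formula above its dimension as such is $|G:P|\,b/|P|$. Hence $b=|P|$, and $\cD_P$ is simple.
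\end{proof}

\subsection{Examples}

\begin{example}
For the nontrivial class $\tau$ on $A_5$, the simple modules have dimensions $2,2,4,6$. So $\CC^\tau A_5\simeq M_2(\cB)$ with $\cB=\CC\times\CC\times M_2(\CC)\times M_3(\CC)$. This algebra has dimension $15$ and is not commutative, so it is not itself a twisted group algebra.
\end{example}

\begin{example}
For odd primes $p$, there are groups of order $p^p$ with fewer than $p^3$ conjugacy classes \cite{KLG}. Hence $\log\delta$ can exceed $k^{1/3}$, and the bound on $\delta$ in Theorem \ref{th:main} has to be exponential in a power of $k$.
\end{example}

\begin{example}\label{ex:extraspecial}
Let $p$ be an odd prime and $m\ge2$. On $U=\FF_{p^m}^2$, consider the alternating $\FF_p$-forms $\omega=\mathrm{Tr}(\det)$ and $\omega'=\mathrm{Tr}(\alpha\det)$, where $\alpha\in\FF_{p^m}\smallsetminus\FF_p$. Let $G$ be an extraspecial group with $G/Z(G)=U$ and commutator form $\omega$. Let $\tau$ be inflated from the class on $U$ with commutation form $\omega'$. All the forms $\omega'+j\omega$, $j\in\FF_p$, are nondegenerate, so $\CC^\tau G\simeq M_{p^m}(\CC^p)$ and $k=\delta=p$.

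If $\CC^\tau H$ is simple for a subgroup $H$, then $H\cap Z(G)=1$. So $H$ maps isomorphically onto an $\omega$-isotropic subspace, and $|G:H|\ge p^{m+1}$. Thus, with $k$ fixed, there need not be a simple graded subalgebra whose support has bounded index.
\end{example}

\end{document}
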